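\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,enumitem,microtype}
\usepackage[top=3.5cm, bottom=3cm, left=3.5cm, right=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\qc}{\operatorname{qc}}
\newcommand{\op}{\operatorname{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coprod}{Coprod}
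\DeclareMathOperator{\fcoprod}{coprod}

\title[A structure theorem for approximability]{A structure theorem for approximable triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
    We characterize weak approximability and approximability by conditions on compact objects, and show that the enhanced weakly approximable categories are exactly the derived categories of finitely generated exact $\infty$-categories of finite global dimension.
    It follows that both properties pass to opposites and tensor products of dg algebras and ring spectra, and that weak approximability holds on algebraic stacks with quasi-finite separated diagonal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Neeman's notion of approximability makes arguments with projective resolutions available in triangulated categories which have no projectives \cite{Neeman:2026}.
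It underlies his results on strong generation \cite{Neeman:2021} and on bounded $t$-structures \cite{Neeman:2024}.
Its weak form is the standing hypothesis for the Morita theory of \cite{CHNS}.

So far, examples have been established one class at a time.
These include categories with a compact generator $G$ such that $\Hom(G,G[d])=0$ for $d\geq 2$ \cite{BV}, derived categories of schemes \cite{Neeman:2024}, and categories glued from known examples along a recollement \cite{BNP,Lank}.
The definition asks for an approximation of every object in an aisle, compact or not.
Hence, it is hard to verify, and it does not reveal what such categories are.

We give a complete answer.
Let $G$ be a compact generator of $\T$, and let $\T^{\leq 0}$ be the aisle it generates.
Write $H^d(X):=\Hom(G,X[d])$.
For $n\geq 0$, let $\E_n\subseteq \T^c$ be the closure of $G,G[1],\ldots,G[n]$ under extensions and direct summands.
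We say $\E_n$ is \textbf{generated in degree one} if every morphism $P\to Q[d]$, with $P,Q\in\E_n$ and $d\geq 2$, is a composite
\begin{displaymath}
    P\to Q_1[1]\to Q_2[2]\to\cdots\to Q_{d-1}[d-1]\to Q[d]
\end{displaymath}
with all $Q_i\in\E_n$.

\begin{theorem}
    \label{thm:main}
    Let $\T$ be a triangulated category with a compact generator $G$ such that $H^d(G)=0$ for $d\gg 0$.
    The following are equivalent:
    \begin{enumerate}
        \item \label{main1} $\T$ is weakly approximable.
        \item \label{main2} There is an $N\geq 0$ with the following property. If $H^d(X)=0$ for $-N\leq d\leq 0$, then there is a morphism $X\to X^\prime$, bijective on $H^d$ for $d>0$, such that $H^d(X^\prime)=0$ for $d\leq 0$.
        \item \label{main3} There is an $N\geq 0$ with the following property. If $X\in\T^{\leq 0}$ and $H^d(X)=0$ for $-N\leq d\leq 0$, then $H^d(X)=0$ for $d>0$.
        \item \label{main4} $\E_n$ is generated in degree one for all $n\gg 0$.
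        \item \label{main5} $\E_n$ is generated in degree one for some $n\geq 0$.
    \end{enumerate}
    For any $n$ as in \eqref{main5}, $\T$ is approximable if, and only if, $\E_n\subseteq\langle G\rangle^{[-r,r]}_r$ for some $r$.
\end{theorem}

The vanishing hypothesis on $G$ holds in every weakly approximable category, and so it costs nothing.
Theorem~\ref{thm:main} needs neither an enhancement nor a finiteness condition on morphisms.
With an enhancement, it becomes a classification.
Below, $\St(\E)$ is the stable envelope of an exact $\infty$-category $\E$.
For an exact category in the sense of Quillen, this is the bounded derived category.

\begin{theorem}
    \label{thm:classification}
    Let $\mathcal{C}$ be a compactly generated stable $\infty$-category.
    Its homotopy category is weakly approximable if, and only if, $\mathcal{C}\simeq\Ind(\St(\E))$ for an exact $\infty$-category $\E$ which has finite global dimension and is generated by one object under extensions and retracts.
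\end{theorem}

For a ring, one can take $\E$ to be the finitely generated projective modules.
Thus, weak approximability is exactly what results from allowing $\E$ to have finite global dimension instead of global dimension zero.

Condition \eqref{main5} mentions only compact objects, and it is self-dual.
Neither feature is visible in the definition.

\begin{corollary}
    \label{cor:symmetry}
    Let $\T_1$ and $\T_2$ be compactly generated triangulated categories.
    Assume that $\T_2^c$ is triangle equivalent to $\T_1^c$ or to $(\T_1^c)^{\op}$.
    If $\T_1$ is weakly approximable (resp.\ approximable), then so is $\T_2$.
    In particular, for a dg algebra or ring spectrum $\Lambda$, each property holds for $D(\Lambda)$ if, and only if, it holds for $D(\Lambda^{\op})$.
\end{corollary}

Next, both classes are closed under products of noncommutative schemes.

\begin{theorem}
    \label{thm:tensor}
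    Let $k$ be a commutative ring or, more generally, a connective $\mathbb{E}_\infty$-ring.
    Let $\Lambda$ and $\Gamma$ be $\mathbb{E}_1$-algebras over $k$ (e.g.\ dg algebras).
    If $D(\Lambda)$ and $D(\Gamma)$ are weakly approximable (resp.\ approximable), then so is $D(\Lambda\otimes^{\mathbf{L}}_k\Gamma)$.
\end{theorem}

Lastly, condition \eqref{main2} can be checked in geometry without constructing any approximation.

\begin{corollary}
    \label{cor:stacks}
    Let $\X$ be a quasi-compact algebraic stack with quasi-finite and separated diagonal.
    For every closed $S\subseteq|\X|$ whose complement is quasi-compact, $D_{\qc,S}(\X)$ is weakly approximable.
\end{corollary}

We compare with earlier work.
The closest result to Theorem~\ref{thm:main} is due to Bondarko--Vostokov \cite{BV}, who also proposed studying approximability through weakened weight structures.
They prove weak approximability when $H^d(G)=0$ for $d\geq 2$.
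This is the case where \eqref{main5} holds vacuously with $n=0$.
The implication \eqref{main1}$\Rightarrow$\eqref{main2} starts from an argument of Burke--Neeman--Pauwels \cite[Lemma 3.9]{BNP}.
That lemma shows that the functors $H^d$ detect the aisle of a weakly approximable category up to a bounded shift.
This property alone does not imply weak approximability (see Example~\ref{ex:half_line}).

Gluing along recollements was proved in \cite{BNP} for approximability.
For weak approximability it was proved by Lank \cite[Theorem 1.1]{Lank}, who also records an unpublished proof by Pauwels.
The weak case follows from Theorem~\ref{thm:main} in a few lines (see Remark~\ref{rmk:gluing}).
Corollary~\ref{cor:stacks} is due to Neeman for schemes \cite[Theorem 3.2(iv)]{Neeman:2024} and to Lank for algebraic spaces \cite[Corollary 1.2]{Lank}.
An extension to tame stacks is indicated in \cite[Remark 5.7]{Lank}.
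We impose no tameness.

Generation in degree one is a classical effaceability condition.
See \cite[3.1.16]{BBD} for hearts of $t$-structures, and \cite{Keller,Positselski} for exact categories.
We use its $\infty$-categorical form, due to Saunier--Winges \cite{SW}.
The new point is that this condition is equivalent to weak approximability.

We outline the main step.
Killing cohomology in a fixed interval of degrees only uses shifts of $G$ from that interval.
However, it may create cohomology above the interval.
Condition \eqref{main3} says that this cohomology disappears in the limit.
Compactness then converts the infinite process into a finite factorization.
See Proposition~\ref{prop:factor}.

\medskip
\noindent\textbf{AI disclosure.}
This paper was written by a large language model.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Triangulated categories}

Let $\T$ be a triangulated category with small coproducts, and let $G\in\T^c$.
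We write $H^d_G(X):=\Hom(G,X[d])$, and drop the subscript when $G$ is clear.
If $\T$ is compactly generated, then $G$ is a compact generator exactly when it generates $\T^c$ as a thick subcategory \cite[Tag 09SR]{Stacks}.

\subsubsection{Generation}

Fix integers $a\leq b$ and $r\geq 1$.
Set $G[a,b]:=\{G[-d]:a\leq d\leq b\}$.
Let $\Coprod_r(G[a,b])$ consist of the iterated extensions of $r$ objects, each a small coproduct of members of $G[a,b]$.
Define $\fcoprod_r(G[a,b])$ in the same way with finite coproducts.
Their closures under direct summands are denoted by $\overline{\langle G\rangle}^{[a,b]}_r$ and $\langle G\rangle^{[a,b]}_r$, respectively.
The first of these is closed under small coproducts.

Put $\langle G\rangle^{[a,b]}:=\bigcup_r\langle G\rangle^{[a,b]}_r$, so that $\E_n=\langle G\rangle^{[-n,0]}$.
Let $\overline{\langle G\rangle}^{[a,b]}$ be the closure of $G[a,b]$ under small coproducts, extensions, and direct summands.
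If $H^d(X)=0$ for $a\leq d\leq b$, then $\Hom(\overline{\langle G\rangle}^{[a,b]},X)=0$.

We use two facts about a compact object $P$:
\begin{enumerate}[label=(C\arabic*)]
    \item \label{C1} every morphism from $P$ to an object of $\Coprod_r(G[a,b])$ factors through an object of $\fcoprod_r(G[a,b])$ \cite[Lemma 1.8]{Neeman:2021};
    \item \label{C2} $\Hom(P,\operatorname{hocolim}X_r)\cong\operatorname{colim}\Hom(P,X_r)$ for every sequence $X_0\to X_1\to\cdots$ \cite[Lemma 2.8]{Neeman:1996}.
\end{enumerate}

\subsubsection{\texorpdfstring{$t$}{t}-structures}

The closure $\T^{\leq 0}$ of $\{G[d]:d\geq 0\}$ under small coproducts and extensions is the aisle of a $t$-structure \cite[Theorem A.1]{AJS}, \cite[Theorem 2.3.3]{CHNS}.
We call it the $t$-structure \textbf{generated by} $G$.
It satisfies
\begin{displaymath}
    \T^{\geq 1}=\{X : H^d(X)=0\text{ for }d\leq 0\}.
\end{displaymath}
Suppose that $c\geq 0$ and $H^d(G)=0$ for $d>c$.
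As $G$ is compact,
\begin{equation}
    \label{eq:vanishing}
    H^d(X)=0\quad\text{for } X\in\T^{\leq m}\text{ and } d>m+c.
\end{equation}

\subsubsection{Approximability}

The following is \cite[Definition 1.25]{Neeman:2026}.

\begin{definition}
    \label{def:approx}
    We say $\T$ is \textbf{weakly approximable} if it has a compact generator $G$, a $t$-structure with aisle $\T^{\leq 0}$, and an integer $A>0$ satisfying:
    \begin{enumerate}
        \item \label{approx1} $G\in\T^{\leq A}$ and $\Hom(G,\T^{\leq -A})=0$;
        \item \label{approx2} for each $F\in\T^{\leq 0}$ there is a morphism $E\to F$, with cone in $\T^{\leq -1}$, such that $E\in\overline{\langle G\rangle}^{[-A,A]}$.
    \end{enumerate}
    We say $\T$ is \textbf{approximable} if one can further arrange that $E\in\overline{\langle G\rangle}^{[-A,A]}_A$.
\end{definition}

If $\T$ has either property, then the conditions hold for any compact generator and the $t$-structure it generates, with a suitable $A$ \cite[Proposition 3.6]{Neeman:2026}.
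In particular, $H^d(G)=0$ for $d\gg 0$.
Suppose $\T$ is approximable.
Iterating \eqref{approx2} gives, for each $F\in\T^{\leq 0}$ and $m\geq 1$, a distinguished triangle
\begin{equation}
    \label{eq:iterate}
    E\to F\to D\to E[1],\qquad E\in\overline{\langle G\rangle}^{[1-m-A,A]}_{mA},\quad D\in\T^{\leq -m}.
\end{equation}
See \cite[Corollary 3.2]{Neeman:2026}.

\subsection{Exact \texorpdfstring{$\infty$}{infinity}-categories}

These were defined by Barwick \cite{Barwick}.
Our conventions are those of \cite{SW}, and exact $\infty$-categories are essentially small.
An extension closed subcategory $\E$ of a stable $\infty$-category is exact.
Its exact sequences are the fiber sequences with all three terms in $\E$.
The second morphism of an exact sequence is called a \textbf{projection}.
A functor from an exact $\infty$-category to a stable one is \textbf{exact} if it preserves zero objects and sends exact sequences to fiber sequences.

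We need two results.
\begin{enumerate}[label=(E\arabic*)]
    \item \label{E1} There is a fully faithful exact functor $\E\to\St(\E)$ to a stable $\infty$-category such that restriction identifies exact functors $\St(\E)\to\mathcal{C}$ with exact functors $\E\to\mathcal{C}$, for every stable $\mathcal{C}$ \cite{Klemenc}.
    \item \label{E2} Let $\E$ be an extension closed subcategory of an exact $\infty$-category $\mathcal{P}$.
    Assume that for every projection $X\to V$ of $\mathcal{P}$ with $V\in\E$, some projection $U\to V$ of $\E$ factors through $X$.
    Then $\St(\E)\to\St(\mathcal{P})$ is fully faithful \cite[Theorem 1.2]{SW}.
\end{enumerate}
By \ref{E1}, taking mapping spectra identifies $\Ind(\St(\E))$ with the $\infty$-category of exact functors from $\E^{\op}$ to spectra.
We say $\E$ has \textbf{finite global dimension} if there is a $c$ such that $\Hom_{\St(\E)}(P,Q[d])=0$ for all $P,Q\in\E$ and $d>c$.

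\subsection{Algebraic stacks}

All stacks below are quasi-compact algebraic stacks with quasi-finite and separated diagonal.
All closed subsets have quasi-compact complement.
For closed $S\subseteq|\X|$, the category $D_{\qc,S}(\X)$ consists of the complexes in $D_{\qc}(\X)$ which vanish away from $S$.
It carries the standard $t$-structure, whose cohomology objects are the cohomology sheaves $\mathcal{H}^d$.

The following results are due to Hall--Rydh.
\begin{enumerate}[label=(S\arabic*)]
    \item \label{S1} $D_{\qc,S}(\X)$ is generated by one object which is compact in $D_{\qc}(\X)$ \cite[Theorem A \& Lemma 4.10]{HR:2017}.
    \item \label{S2} For compact $G$, there is an $a\geq 0$ with $G\in D^{\leq a}_{\qc}(\X)$ and $\Hom(G,D^{\leq -a}_{\qc}(\X))=0$ \cite[Lemmas 4.4 \& 4.5]{HR:2017}.
    \item \label{S3} If $f$ is representable, then $\mathbf{R}f_\ast$ preserves small coproducts, commutes with flat base change, and sends $D^{\leq 0}_{\qc}$ into $D^{\leq a}_{\qc}$ for some $a$ \cite[Lemma 2.5 \& Theorem 2.6]{HR:2017}.
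    \item \label{S4} If $f$ is finite locally free, then $f_\ast$ has a right adjoint $f^\times$ on $D_{\qc}$, and $f_\ast f^\times M\cong(f_\ast\mathcal{O})^\vee\otimes M$ \cite[Theorem 4.14]{HR:2017}.
    \item \label{S5} A property holds for all of our stacks once it satisfies the following \cite[Theorem E]{HR:2018}:
    \begin{enumerate}[label=(\alph*)]
        \item it passes to quasi-compact open substacks;
        \item it holds for $\X$ if there is a finite locally free surjection from an affine scheme to $\X$;
        \item it holds for $\X$ if it holds for a quasi-compact open $\mathcal{U}\subseteq\X$ and for the source of a representable \'{e}tale morphism $\mathcal{Y}\to\X$ which is an isomorphism over the reduced complement of $\mathcal{U}$.
    \end{enumerate}
\end{enumerate}

\section{Auxiliary results}
\label{sec:auxiliary}

In this section, $\T$ has small coproducts and $G\in\T^c$.

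\begin{definition}
    \label{def:detect}
    Consider any $t$-structure on $\T$, with cohomology objects $\mathcal{H}^d$.
    We say $G$ \textbf{detects} it \textbf{with constant} $a\geq 0$ if $\mathcal{H}^0(X)=0$ whenever $H^d(X)=0$ for $|d|\leq a$.
\end{definition}

If some compact object detects a $t$-structure, then so does every compact generator $G^\prime$.
Indeed, each compact object lies in $\langle G^\prime\rangle^{[-b,b]}$ for some $b$.

\begin{lemma}
    \label{lem:truncate}
    Let $(\mathcal{A}^{\leq 0},\mathcal{A}^{\geq 0})$ be a $t$-structure on $\T$ which $G$ detects with constant $a$.
    Assume that $G\in\mathcal{A}^{\leq a}$ and $\Hom(G,\mathcal{A}^{\leq -a})=0$.
    Then condition \eqref{main2} of Theorem~\ref{thm:main} holds with $N=4a$.
\end{lemma}

\begin{proof}
    Suppose $H^d(X)=0$ for $-4a\leq d\leq 0$.
    Detection gives $\mathcal{H}^d(X)=0$ for $-3a\leq d\leq -a$.
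    Hence, in the truncation triangle
    \begin{displaymath}
        \tau^{\leq -a}X\to X\to X^\prime\to(\tau^{\leq -a}X)[1],\qquad X^\prime:=\tau^{\geq 1-a}X,
    \end{displaymath}
    the first term lies in $\mathcal{A}^{\leq -3a-1}$.
    It follows that $H^d(\tau^{\leq -a}X)=0$ for $d\geq -2a$.
    Thus, $H^d(X)\to H^d(X^\prime)$ is bijective for $d\geq -2a$.
    In particular, $H^d(X^\prime)=0$ for $-2a\leq d\leq 0$.
    If $d\leq -2a$, then $G[-d]\in\mathcal{A}^{\leq -a}$, and so $H^d(X^\prime)=0$ as well.
\end{proof}

The next lemma is the usual process of attaching cells, restricted to an interval of degrees.

\begin{lemma}
    \label{lem:cells}
    Let $\T^{\leq 0}$ be generated by $G$.
    Fix $X\in\T^{\leq 0}$ and $n\geq 0$.
    There is a sequence $X=X_0\to X_1\to\cdots$ such that:
    \begin{enumerate}
        \item the cocone of $X\to X_r$ lies in $\Coprod_r(G[-n,0])$ for each $r\geq 1$;
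        \item $X_\infty:=\operatorname{hocolim}X_r$ lies in $\T^{\leq 0}$, and $H^d(X_\infty)=0$ for $-n\leq d\leq 0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Define $X_{r+1}$ to be a cone of the evaluation morphism
    \begin{displaymath}
        \bigoplus_{-n\leq d\leq 0}\ \bigoplus_{H^d(X_r)}G[-d]\to X_r.
    \end{displaymath}
    The first claim follows by induction from the octahedral axiom.
    An aisle is closed under cones and small coproducts.
    Hence, it contains each $X_r$ and also $X_\infty$.
    By construction, $H^d(X_r)\to H^d(X_{r+1})$ is zero for $-n\leq d\leq 0$.
    We conclude by \ref{C2}.
\end{proof}

\section{Covers by compact objects}
\label{sec:covers}

\begin{setup}
    \label{setup:standing}
    Let $\T$ be a triangulated category with a compact generator $G$.
    Equip $\T$ with the $t$-structure generated by $G$.
\end{setup}

\begin{proposition}
    \label{prop:factor}
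    Assume Setup~\ref{setup:standing}.
    Suppose that condition \eqref{main3} of Theorem~\ref{thm:main} holds for $N$, and let $n\geq N$.
    Then every morphism $P\to Y$, with $P\in\E_n$ and $Y\in\T^{\leq -1}$, factors through $Q[1]$ for some $Q\in\E_n$.
\end{proposition}

\begin{proof}
    Shifting gives a morphism $u\colon P[-1]\to X$, where $X:=Y[-1]\in\T^{\leq 0}$.
    Apply Lemma~\ref{lem:cells} to $X$ and $n$.
    Then $X_\infty\in\T^{\leq 0}$, and $H^d(X_\infty)=0$ for $-n\leq d\leq 0$.
    By hypothesis, this vanishing extends to all $d\geq -n$.

    Since $P[-1]\in\langle G\rangle^{[1-n,1]}$, we obtain $\Hom(P[-1],X_\infty)=0$.
    By \ref{C2}, the composite of $u$ with $X\to X_r$ is zero for some $r\geq 1$.
    Hence, $u$ factors through the cocone of $X\to X_r$, which lies in $\Coprod_r(G[-n,0])$.
    By \ref{C1}, $u$ factors through some $Q\in\fcoprod_r(G[-n,0])\subseteq\E_n$.
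\end{proof}

We now go in the other direction, from compact objects to approximations.
For Theorem~\ref{thm:tensor}, we must allow classes which are not closed under extensions.

\begin{definition}
    \label{def:cover}
    Assume Setup~\ref{setup:standing}.
    Let $\mathcal{S}\subseteq\T^c\cap\T^{\leq 0}$ be a class of objects containing $G$.
    A \textbf{cover} is a morphism $P^\prime\to P$ between objects of $\mathcal{S}$ whose cone lies in $\T^{\leq -1}$.
    It \textbf{kills} a morphism $P\to Y$ if the composite $P^\prime\to Y$ is zero.
    We say $\mathcal{S}$ has \textbf{enough covers} if every morphism $P\to G[d]$, with $P\in\mathcal{S}$ and $d\geq 1$, is killed by a cover.
\end{definition}

By the octahedral axiom, a composite of covers is a cover.

\begin{lemma}
    \label{lem:enough}
    Assume Setup~\ref{setup:standing}.
    If $\E_n$ is generated in degree one, then it has enough covers.
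\end{lemma}

\begin{proof}
    Let $P\in\E_n$ and $d\geq 1$.
    As $G\in\E_n$, any morphism $P\to G[d]$ factors through some $v\colon P\to Q[1]$ with $Q\in\E_n$.
    Choose a distinguished triangle
    \begin{displaymath}
        Q\to P^\prime\to P\xrightarrow{v}Q[1].
    \end{displaymath}
    Then $P^\prime\in\E_n$, and $P^\prime\to P$ is a cover which kills $v$.
\end{proof}

\begin{proposition}
    \label{prop:approximate}
    Assume Setup~\ref{setup:standing}, and let $\mathcal{S}$ have enough covers.
    For every $F\in\T^{\leq 0}$, there is a morphism $E\to F$, with cone in $\T^{\leq -1}$, such that $E$ is a small coproduct of objects of $\mathcal{S}$.
\end{proposition}

\begin{proof}
    Let $\mathcal{K}$ be the class of $Y\in\T$ such that every morphism from an object of $\mathcal{S}$ to $Y$ is killed by a cover.
    First we show that $\T^{\leq -1}\subseteq\mathcal{K}$.
    By hypothesis, $G[d]\in\mathcal{K}$ for $d\geq 1$.

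    Consider a distinguished triangle $Y^\prime\to Y\to Y^{\prime\prime}\to Y^\prime[1]$ with $Y^\prime,Y^{\prime\prime}\in\mathcal{K}$, and a morphism $P\to Y$ with $P\in\mathcal{S}$.
    Choose a cover $P^\prime\to P$ which kills $P\to Y^{\prime\prime}$.
    Then $P^\prime\to Y$ lifts to $Y^\prime$, and a second cover kills the lift.
    Hence, $\mathcal{K}$ is closed under extensions, and in particular under finite coproducts.
    As the objects of $\mathcal{S}$ are compact, $\mathcal{K}$ is closed under small coproducts.
    Thus, $\T^{\leq -1}\subseteq\mathcal{K}$.

    Next we construct $E$.
    Choose a set of representatives $P$ for the isomorphism classes in $\mathcal{S}$.
    Define $E:=\bigoplus_P\bigoplus_{\Hom(P,F)}P$, with its evaluation morphism $E\to F$.
    Every morphism from an object of $\mathcal{S}$ to $F$ factors through $E$.
    Let $D\in\T^{\leq 0}$ be a cone of $E\to F$, and set $C:=\tau^{\geq 0}D$.
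    We must show that $C\cong 0$.

    Let $Y$ be a cone of the composite $F\to D\to C$.
    By the octahedral axiom, $Y$ is an extension of $(\tau^{\leq -1}D)[1]$ by $E[1]$.
    Hence, $Y\in\T^{\leq -1}\subseteq\mathcal{K}$.
    Fix $g\colon G\to C$.
    Choose a cover $p\colon P\to G$ which kills $G\to C\to Y$.
    Then $g\circ p$ lifts to $F$, and hence to $E$.
    Since $E\to F\to D$ is zero, $g\circ p=0$.
    Therefore, $g$ factors through the cone of $p$, which lies in $\T^{\leq -1}$.
    As $C\in\T^{\geq 0}$, we get $g=0$.

    This shows that $H^d(C)=0$ for all $d\leq 0$, i.e.\ $C\in\T^{\geq 1}$.
    However, $C$ also lies in $\T^{\leq 0}$.
    Thus, $C\cong 0$.
\end{proof}

\section{Proofs of results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Fix $c\geq 0$ such that $H^d(G)=0$ for $d>c$.

    First we prove \eqref{main1}$\Rightarrow$\eqref{main2}.
    Choose $A$ so that Definition~\ref{def:approx} holds for $G$ and the $t$-structure it generates.
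    Suppose $H^d(X)=0$ for $|d|\leq A$.
    There is a morphism $E\to\tau^{\leq 0}X$, with cone in $\T^{\leq -1}$, such that $E\in\overline{\langle G\rangle}^{[-A,A]}$.
    Then $\mathcal{H}^0(E)\to\mathcal{H}^0(X)$ is an epimorphism.
    It is also zero, because $\Hom(E,X)=0$.
    Hence, $G$ detects the $t$-structure with constant $A$.
    By Lemma~\ref{lem:truncate}, \eqref{main2} holds with $N=4A$.

    Second we prove \eqref{main2}$\Rightarrow$\eqref{main3}.
    Let $X$ be as in \eqref{main3}, and take $X\to X^\prime$ from \eqref{main2}.
    This morphism is zero, since $X\in\T^{\leq 0}$ and $X^\prime\in\T^{\geq 1}$.
    It is bijective on $H^d$ for $d>0$, and so these groups vanish.

    Third we prove \eqref{main3}$\Rightarrow$\eqref{main4}.
    Let $n\geq N$, $d\geq 2$, and $P,Q\in\E_n$.
    By Proposition~\ref{prop:factor}, any morphism $P\to Q[d]$ factors as $P\to Q_1[1]\to Q[d]$ with $Q_1\in\E_n$.
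    The second arrow is the shift of a morphism $Q_1\to Q[d-1]$.
    We finish by induction on $d$.

    Clearly \eqref{main4} implies \eqref{main5}.
    Assume \eqref{main5} holds for $n$.
    By Lemma~\ref{lem:enough} and Proposition~\ref{prop:approximate}, every $F\in\T^{\leq 0}$ receives a morphism $E\to F$, with cone in $\T^{\leq -1}$, from a small coproduct $E$ of objects of $\E_n$.
    In particular, $E\in\overline{\langle G\rangle}^{[-n,0]}$.
    By \eqref{eq:vanishing}, $\Hom(G,\T^{\leq -c-1})=0$.
    Hence, \eqref{main1} holds with $A=\max\{n,c+1\}$.

    It remains to treat approximability.
    If $\E_n\subseteq\langle G\rangle^{[-r,r]}_r$, then the object $E$ above lies in $\overline{\langle G\rangle}^{[-r,r]}_r$.
    Thus, $\T$ is approximable with $A=\max\{r,c+1\}$.

    Conversely, let $\T$ be approximable with constant $A$.
    Fix $P\in\E_n$, and set $m:=n+c+1$.
    Take the triangle $E\to P\to D\to E[1]$ from \eqref{eq:iterate}.
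    By \eqref{eq:vanishing}, $H^d(D)=0$ for $d\geq -n$, and so $\Hom(P,D)=0$.
    Hence, the identity of $P$ factors through $E$.
    By \ref{C1}, $P\in\langle G\rangle^{[1-m-A,A]}_{mA}$.
    These bounds do not depend on $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
    Write $\T$ for the homotopy category of $\mathcal{C}$.
    First, let $\T$ be weakly approximable.
    Choose a compact generator $G$, and let $N$ be as in Theorem~\ref{thm:main}\eqref{main3}.
    View $\E:=\E_N$ and $\mathcal{P}:=\T^c\cap\T^{\leq 0}$ as full subcategories of $\mathcal{C}$.
    Both are closed under extensions, and hence are exact.

    As $\mathcal{P}$ is closed under cofibers, a functor from $\mathcal{P}$ to a stable $\infty$-category is exact precisely when it preserves finite colimits.
    Therefore, $\St(\mathcal{P})$ is the Spanier--Whitehead stabilization $\bigcup_{m\geq 0}\mathcal{P}[-m]$ of $\mathcal{P}$ \cite[\S C.1.1]{Lurie}.
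    This is $\mathcal{C}^c$, because each compact object lies in some $\T^{\leq m}$.

    We check the hypothesis of \ref{E2}.
    Consider a fiber sequence $Y\to X\to V$ in $\mathcal{P}$ with $V\in\E$.
    By Proposition~\ref{prop:factor}, the boundary $V\to Y[1]$ factors through some $v\colon V\to Q[1]$ with $Q\in\E$.
    Let $U$ be the fiber of $v$.
    Then $U\to V$ is a projection of $\E$.
    Its composite with $V\to Y[1]$ is zero, and so it factors through $X$.

    Consequently, $\St(\E)\to\mathcal{C}^c$ is fully faithful.
    Its image contains $G$, whence $\Ind(\St(\E))\simeq\mathcal{C}$.
    The object $G\oplus\cdots\oplus G[N]$ generates $\E$ under extensions and retracts.
    By \eqref{eq:vanishing}, $\E$ has finite global dimension.

    Conversely, let $\E$ have finite global dimension and be generated by $G$ under extensions and retracts.
    Identify $\mathcal{C}$ with the exact functors $X$ from $\E^{\op}$ to spectra.
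    Then $H^d(X)=\pi_{-d}X(G)$.
    If this group vanishes, then $\pi_{-d}X(P)=0$ for all $P\in\E$, since the class of such $P$ is closed under extensions and retracts.
    In particular, $G$ is a compact generator.
    Also, $H^d(G)=0$ for $d\gg 0$.

    Suppose $H^0(X)=0$.
    Define $X^\prime(P):=\tau_{\leq -1}X(P)$, the Postnikov truncation which keeps the negative homotopy groups.
    An exact sequence in $\E$ gives a long exact sequence of homotopy groups of the values of $X$.
    All three of its $\pi_0$ terms vanish.
    Hence, it stays exact after discarding the terms of positive degree.
    Thus, $X^\prime$ is an exact functor.
    The natural morphism $X\to X^\prime$ verifies Theorem~\ref{thm:main}\eqref{main2} with $N=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symmetry}]
    Let $G$ be a compact generator of $\T_1$.
    The corresponding object generates $\T_2^c$ as a thick subcategory, and so it is a compact generator of $\T_2$.
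    The vanishing of $\Hom(G,G[d])$ for $d\gg 0$, condition \eqref{main5}, and the existence of an $r$ with $\E_n\subseteq\langle G\rangle^{[-r,r]}_r$ are statements about $\T_1^c$.
    Hence, Theorem~\ref{thm:main} settles the case $\T_2^c\cong\T_1^c$.

    The shift of $(\T_1^c)^{\op}$ is the inverse of that of $\T_1^c$.
    Thus, the subcategory $\E_n$ formed in $(\T_1^c)^{\op}$ is $(\E_n[-n])^{\op}$.
    Generation in degree one is preserved by shifting and by reversing arrows.
    Moreover, $\langle G\rangle^{[-r,r]}_r$ has the same objects in both categories.
    Therefore, all three statements pass to the opposite category.

    For the last claim, $\mathbf{R}\Hom_\Lambda(-,\Lambda)$ gives an equivalence $(D(\Lambda)^c)^{\op}\cong D(\Lambda^{\op})^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
    Tensor products are derived and taken over $k$.
    Equip each module category with the $t$-structure generated by the free module of rank one.
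    Set $G:=\Lambda\otimes\Gamma$ and $\T:=D(\Lambda\otimes\Gamma)$.
    As $k$ is connective and both $\Lambda$ and $\Gamma$ have bounded above cohomology, $H^d(G)=0$ for $d\gg 0$.

    The external product $\boxtimes\colon D(\Lambda)\times D(\Gamma)\to\T$ is exact and preserves small coproducts in each variable.
    Hence,
    \begin{equation}
        \label{eq:external}
        \begin{gathered}
            D(\Lambda)^{\leq a}\boxtimes D(\Gamma)^{\leq b}\subseteq\T^{\leq a+b},
            \\ \langle\Lambda\rangle^{[a,b]}_r\boxtimes\langle\Gamma\rangle^{[a^\prime,b^\prime]}_{r^\prime}\subseteq\langle G\rangle^{[a+a^\prime,b+b^\prime]}_{rr^\prime}.
        \end{gathered}
    \end{equation}
    By Theorem~\ref{thm:main}, there is an $n$ such that $\E_\Lambda:=\langle\Lambda\rangle^{[-n,0]}$ and $\E_\Gamma:=\langle\Gamma\rangle^{[-n,0]}$ are generated in degree one.
    By Lemma~\ref{lem:enough}, both have enough covers.
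    Define
    \begin{displaymath}
        \mathcal{S}:=\{P\boxtimes Q : P\in\E_\Lambda,\ Q\in\E_\Gamma\}\subseteq\langle G\rangle^{[-2n,0]}.
    \end{displaymath}
    If $p$ and $q$ are covers, then \eqref{eq:external} shows that $p\boxtimes q=(p\boxtimes 1)\circ(1\boxtimes q)$ is a cover.
    We will prove that $\mathcal{S}$ has enough covers.

    For $P\in\E_\Lambda$, set $P^\vee:=\mathbf{R}\Hom_\Lambda(P,\Lambda)\in D(k)$.
    Use the same notation over $\Gamma$.
    Let $\mathcal{V}$ be the class of $V\in D(k)$ with the following property: for all $P\in\E_\Lambda$ and $d\in\mathbb{Z}$, each element of $H^d((\tau^{\geq 1}P^\vee)\otimes V)$ becomes zero after pullback along some cover of $P$.
    We have $H^d(\tau^{\geq 1}P^\vee)=\Hom(P,\Lambda[d])$ for $d\geq 1$, and this group is zero for $d\leq 0$.
    Hence, $k\in\mathcal{V}$.
    The class $\mathcal{V}$ is closed under shifts.
    It is closed under extensions, by composing two covers as in the proof of Proposition~\ref{prop:approximate}.
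    It is closed under small coproducts, since each cohomology class comes from a finite subcoproduct.
    Therefore, $\mathcal{V}=D(k)$.
    The same holds with $\Gamma$ in place of $\Lambda$.

    Now fix $P\in\E_\Lambda$, $Q\in\E_\Gamma$, and $d\geq 1$.
    Since $P$ and $Q$ are compact, there is a natural isomorphism
    \begin{displaymath}
        \Hom(P\boxtimes Q,G[d])\cong H^d(P^\vee\otimes Q^\vee).
    \end{displaymath}
    Let $\xi$ be an element of this group.
    Apply the previous paragraph with $V=Q^\vee$.
    This gives a cover $p\colon P_1\to P$ such that the pullback of $\xi$ comes from some
    \begin{displaymath}
        \xi_1\in H^d((\tau^{\leq 0}P_1^\vee)\otimes Q^\vee).
    \end{displaymath}
    Apply it again, over $\Gamma$, with $V=\tau^{\leq 0}P_1^\vee$.
    This gives a cover $q\colon Q_1\to Q$ such that the pullback of $\xi_1$ comes from
    \begin{displaymath}
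        H^d((\tau^{\leq 0}P_1^\vee)\otimes(\tau^{\leq 0}Q_1^\vee)).
    \end{displaymath}
    The latter is zero because $k$ is connective and $d\geq 1$.
    Thus, $p\boxtimes q$ kills $\xi$, and $\mathcal{S}$ has enough covers.

    Proposition~\ref{prop:approximate} and \eqref{eq:vanishing} now show that $\T$ is weakly approximable.
    Suppose both factors are approximable.
    By Theorem~\ref{thm:main} and \eqref{eq:external}, $\mathcal{S}\subseteq\langle G\rangle^{[-2r,2r]}_{r^2}$ for some $r$.
    Hence, the coproducts in Proposition~\ref{prop:approximate} lie in $\overline{\langle G\rangle}^{[-2r,2r]}_{r^2}$, and $\T$ is approximable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stacks}]
    Say that $\X$ has property (D) if, for every closed $S$, some compact object of $D_{\qc,S}(\X)$ detects the standard $t$-structure.
    Assume (D), and choose a compact generator $G$ by \ref{S1}.
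    By \ref{S2}, $H^d(G)=0$ for $d\gg 0$, and Lemma~\ref{lem:truncate} applies for $a\gg 0$.
    Then $D_{\qc,S}(\X)$ is weakly approximable by Theorem~\ref{thm:main}.
    Hence, it suffices to verify the three conditions of \ref{S5} for (D).

    First, let $j\colon\mathcal{U}\to\X$ be a quasi-compact open immersion, where $\X$ has (D).
    Fix a closed $S\subseteq|\mathcal{U}|$, and set $S^\prime:=S\cup(|\X|\setminus|\mathcal{U}|)$.
    Let $G$ be a compact object which detects the $t$-structure on $D_{\qc,S^\prime}(\X)$.
    By \ref{S3}, $j^\ast G$ is compact.
    For $M\in D_{\qc,S}(\mathcal{U})$, the complex $\mathbf{R}j_\ast M$ is supported on $S^\prime$, and
    \begin{displaymath}
        H^d_{j^\ast G}(M)\cong H^d_G(\mathbf{R}j_\ast M),\qquad \mathcal{H}^0(M)\cong j^\ast\mathcal{H}^0(\mathbf{R}j_\ast M).
    \end{displaymath}
    Thus, $j^\ast G$ detects the $t$-structure on $D_{\qc,S}(\mathcal{U})$.

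    Second, let $f\colon\operatorname{Spec}(R)\to\X$ be a finite locally free surjection.
    Write $f^{-1}(S)=V(x_1,\ldots,x_m)$, and let $K$ be the Koszul complex on these elements.
    The functor $f_\ast$ is $t$-exact and conservative, and $f_\ast\mathcal{O}$ is locally free of positive rank.
    Hence, by \ref{S3} and \ref{S4}, $f^\times$ preserves small coproducts and sends $D_{\qc,S}(\X)$ to complexes supported on $f^{-1}(S)$.
    Moreover, $\mathcal{H}^0(f^\times M)=0$ implies $\mathcal{H}^0(M)=0$.
    It follows that $G:=f_\ast K$ is a compact object of $D_{\qc,S}(\X)$, and that $H^0_G(M)\cong\Hom(K,f^\times M)$.

    Let $x\in R$, and let $L\in D(R)$ have $x$-power torsion cohomology.
    The zeroth cohomology of the cocone of $x\colon L\to L$ surjects onto the kernel of $x$ on $\mathcal{H}^0(L)$.
    If it vanishes, then $x$ is injective on a torsion module, and so $\mathcal{H}^0(L)=0$.
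    Applying this $m$ times, we see that $\Hom(K,f^\times M)=0$ forces $\mathcal{H}^0(f^\times M)=0$.
    Thus, $G$ detects the $t$-structure with constant $0$.

    Third, let $j\colon\mathcal{U}\to\X$ and $f\colon\mathcal{Y}\to\X$ be as in \ref{S5}(c), where $\mathcal{U}$ and $\mathcal{Y}$ have (D).
    Set $T:=S\setminus|\mathcal{U}|$.
    Then $f^\ast\colon D_{\qc,T}(\X)\to D_{\qc,f^{-1}(T)}(\mathcal{Y})$ is a $t$-exact equivalence.
    Indeed, by \ref{S3} the unit and counit can be tested on a smooth presentation of $\X$, where this is \cite[Tag 08GG]{Stacks}.
    Hence, a compact generator $G_T$ of $D_{\qc,T}(\X)$ detects the $t$-structure on that category.

    By \ref{S1}, we can choose a compact generator $G$ of $D_{\qc,S}(\X)$ having $G_T$ as a direct summand.
    By adjunction, $j^\ast G$ is a compact generator of $D_{\qc,S\cap|\mathcal{U}|}(\mathcal{U})$.
    Choose $a$ which is a detection constant for both $G_T$ and $j^\ast G$, and which works in \ref{S2} for $G$ and in \ref{S3} for $j$.
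    For $M\in D_{\qc,S}(\X)$, there is a distinguished triangle
    \begin{displaymath}
        M_T\to M\to\mathbf{R}j_\ast j^\ast M\to M_T[1],\qquad M_T\in D_{\qc,T}(\X).
    \end{displaymath}

    Suppose $H^d_G(M)=0$ for $|d|\leq 4a+1$.
    As $j^\ast G_T\cong 0$, we have $H^d_{G_T}(M_T)\cong H^d_{G_T}(M)=0$ in the same range.
    Hence, $\mathcal{H}^d(M_T)=0$ for $|d|\leq 3a+1$.
    Applying \ref{S2} to the two truncations of $M_T$ gives $H^d_G(M_T)=0$ for $|d|\leq 2a+1$.
    The triangle then gives $H^d_{j^\ast G}(j^\ast M)=0$ for $|d|\leq 2a$.
    Hence, $\mathcal{H}^d(j^\ast M)=0$ for $|d|\leq a$.
    By \ref{S3} and left $t$-exactness of $\mathbf{R}j_\ast$, we obtain $\mathcal{H}^0(\mathbf{R}j_\ast j^\ast M)=0$.
    Therefore, $\mathcal{H}^0(M)=0$, and $\X$ has (D).
\end{proof}

\begin{remark}
    \label{rmk:gluing}
    We recover the `if' direction of \cite[Theorem 1.1]{Lank}, in the notation used there.
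    Let $\mathcal{D}$ be a recollement of weakly approximable categories $\mathcal{D}_Z$ and $\mathcal{D}_U$, with a compact generator whose self-extensions vanish in large degrees.
    By \cite[Lemma 4.3]{Lank}, there are compact generators $G_U$ of $\mathcal{D}_U$ and $G$ of $\mathcal{D}$ such that $j_!G_U$ is a direct summand of $G$, and the $t$-structure generated by $G$ is glued from those generated by $i^\ast G$ and $G_U$.

    Let $X\in\mathcal{D}^{\leq 0}$ satisfy $H^d_G(X)=0$ for $-m\leq d\leq 0$, where $m\gg 0$.
    Condition \eqref{main3} for $\mathcal{D}_U$ gives $H^d_{G_U}(j^\ast X)=0$ for $d\geq -m$.
    By \cite[Lemma 3.9]{BNP}, this forces $j^\ast X\in\mathcal{D}_U^{\leq b-m}$ for some $b$ depending only on $\mathcal{D}_U$ and $G_U$.
    Hence, $j_!j^\ast X\in\mathcal{D}^{\leq b-m}$.
    By \eqref{eq:vanishing}, $H^d_G(X)\cong H^d_{i^\ast G}(i^\ast X)$ for $d>b+c-m$.
    Now condition \eqref{main3} for $\mathcal{D}_Z$ gives $H^d_G(X)=0$ for $d>0$.
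    This is condition \eqref{main3} for $\mathcal{D}$.
\end{remark}

One might hope to replace the finite interval in Theorem~\ref{thm:main} by a half-line.
We close by showing that this fails.

\begin{example}
    \label{ex:half_line}
    Let $k$ be a field.
    We construct a dg $k$-algebra $\Lambda$ with $H^d(\Lambda)=0$ for $d>2$, such that every module without positive cohomology lies in $D(\Lambda)^{\leq 0}$, although $D(\Lambda)$ is not weakly approximable.

    For $n\geq 1$, consider representations of the quiver $0\to 1\to\cdots\to n$.
    Let $S_i$ be the simple ones, and let $M_{ij}$ be the indecomposable one supported on $[i,j]$.
    Every object of the derived category is a coproduct of shifts of the $M_{ij}$.
    Take the compact generator
    \begin{displaymath}
        G_n:=M_{0n}\oplus\bigoplus_{i=0}^n S_i[-i],
    \end{displaymath}
    and let $\Lambda_n$ be its derived endomorphism algebra.

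    The representation $M_{0n}$ is the projective cover of $S_0$.
    Also, $\Hom(S_l,M_{ij})\neq 0$ exactly when $l=j$, and $\operatorname{Ext}^1(S_l,M_{ij})\neq 0$ exactly when $l=i-1$.
    Hence, $H^d_{G_n}(M_{ij})\neq 0$ exactly when $d\in\{-j,2-i\}$ if $i\geq 1$, and $d\in\{-j,0\}$ if $i=0$.
    In particular, $H^d(\Lambda_n)=0$ for $d>2$.
    Each $M_{ij}$ lies in $D(\Lambda_n)^{\leq -i}$, being an extension of $S_i,\ldots,S_j$, and it has cohomology in some degree $\geq -i$.
    Thus, every $\Lambda_n$-module without positive cohomology lies in $D(\Lambda_n)^{\leq 0}$.

    Let $\Lambda$ be obtained by adjoining a unit to $\bigoplus_n\Lambda_n$, and write $e_n$ for the unit of $\Lambda_n$.
    Each $\Lambda_n$ is a direct summand of $\Lambda$.
    Hence, $D(\Lambda)^{\leq 0}$ contains each $D(\Lambda_n)^{\leq 0}$, as well as $k=\Lambda/\bigoplus_n\Lambda_n$.
    For any module $X$, there is a distinguished triangle
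    \begin{displaymath}
        \bigoplus_n Xe_n\to X\to X\otimes^{\mathbf{L}}_\Lambda k\to\bigoplus_n Xe_n[1]
    \end{displaymath}
    whose first morphism is injective on cohomology.
    If $X$ has no positive cohomology, then neither do the other two terms.
    Therefore, they lie in $D(\Lambda)^{\leq 0}$, and so does $X$.

    However, $M_{1n}[-1]$ lies in $D(\Lambda)^{\leq 0}$ and has nonzero cohomology exactly in degrees $1-n$ and $2$.
    As $n$ is arbitrary, Theorem~\ref{thm:main}\eqref{main3} fails for every $N$.
\end{example}

\end{document}
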